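\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,euscript,colonequals}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\disc}{\mathbf{D}}
\newcommand{\ccat}{\EuScript{C}}
\newcommand{\ocat}{\EuScript{O}}
\newcommand{\pcat}{\EuScript{P}}
\newcommand{\spaces}{\EuScript{S}}
\newcommand{\spectra}{\EuScript{S}p}
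\newcommand{\rB}{\mathrm{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Fin}{\mathrm{Fin}_{\ast}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Div}{\mathrm{Div}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title{On the cellular Tate filtration and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the cellular filtration of the circle Tate construction is lax $\EE_2$-monoidal, a theorem which Annala and Pstr\k{a}gowski proved following an argument of Lurie. Our multiplication is defined by a formula on topological spaces: it adds rational functions whose poles lie in disjoint discs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a spectrum with an action of $S^1 = U(1)$. Write $\sph^{\CC}$ for the representation sphere of the standard character, $\sph^{n\CC}$ for its $n$-th tensor power, and $\alpha \colon \sph \to \sph^{\CC}$ for the map given by the origin. The Tate construction $X^{tS^1}$ is the colimit of the \emph{cellular Tate filtration}
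\begin{equation}
\label{eq:tate}
F_T^q(X^{tS^1}) \colonequals (X \otimes \sph^{-q\CC})^{hS^1}, \qquad q \in \ZZ,
\end{equation}
whose transition maps are induced by $\alpha$ and whose graded pieces are the shifts $X[-2q]$. Bhatt and Lurie pointed out that this filtration is multiplicative, but not in a symmetric way \cite[6.1.8]{BL}. The precise statement, which is the subject of this note, is \cite[Theorem 1.1]{AP}:

\begin{theorem}
\label{thm:main}
The functor $F_T^{\ast}(-^{tS^1}) \colon \spectra^{\rB S^1} \to \Fil(\spectra)$ of \eqref{eq:tate} admits a lax $\EE_2$-monoidal structure.
\end{theorem}

One cannot replace $\EE_2$ by $\EE_3$ here \cite[Warning 3.5]{AP}, although there is a lax symmetric monoidal structure in the rational setting \cite[Lemma B.10]{Bals}.

The proof given by Annala and Pstr\k{a}gowski, which they attribute to Lurie, begins with Lurie's theorem that the skeletal filtration of $\mathbf{CP}^{\infty}$ is an $\EE_2$-coalgebra \cite[Theorem 5.2.3]{Rot}. They lift this coalgebra to filtered spaces over $\rB S^1$, construct a second Day convolution defined by limits, and show that a Serre functor exchanges the two convolutions. They then dualize and perform an Ore localization.

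Our proof uses none of these steps. We multiply the representation spheres directly, and obtain the following statement, of which Theorem~\ref{thm:main} is a formal consequence.

\begin{theorem}
\label{thm:spheres}
The diagram
\[
\cdots \xrightarrow{\alpha} \sph^{-\CC} \xrightarrow{\alpha} \sph \xrightarrow{\alpha} \sph^{\CC} \xrightarrow{\alpha} \sph^{2\CC} \xrightarrow{\alpha} \cdots
\]
underlies an $\EE_2$-monoidal functor $\ZZ_{\leq} \to \spectra^{\rB S^1}$.
\end{theorem}

Beyond the general foundations recalled in \S\ref{sec:prelim}, the argument needs three facts: rational functions have partial fraction expansions, symmetric powers of a disc are contractible, and $\rB\NN \to \rB\ZZ$ is a weak homotopy equivalence.

Two of the underlying ideas come from earlier work. The use of symmetric powers of discs as a multiplicative model of the natural numbers is due to Lurie \cite[\S\S 5--6]{Rot}, who applies it to the skeletal filtration of $\mathbf{CP}^{\infty}$, to the graded $\EE_2$-algebra of even spheres, and to Bott periodicity. Our construction is a filtered and equivariant relative of his, but we use no result of that paper. Operad actions given by adding partial fractions go back to the work of Boyer and Mann \cite{BM} on the spaces of rational functions studied by Segal \cite{SegRat}. What we add is the observation that these ideas give a strict model for the non-negative part of the above diagram, transition maps and circle action included, together with a short way of passing to negative degrees.

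We do not compare the resulting monoidal structure with the one of \cite{AP}. We also leave aside the comparisons of filtrations proved there, which do not depend on monoidality.

\subsection{Sketch of the argument}

For an effective divisor $D$ on the unit disc, let $V(D)$ be the vector space of rational functions which vanish at infinity and have poles bounded by $D$. If the circle acts by scalars, then $V(D) \cong \CC^{\deg D}$ as representations. We have $V(D) \subseteq V(D')$ when $D \leq D'$, and $V(D) \oplus V(D') \cong V(D+D')$ when the supports are disjoint. These will be the transition maps and the multiplication.

Little discs move the poles around, so we should not choose one divisor of each degree. Instead we use all of them, and form the homotopy colimit
\[
A_n = \operatorname*{hocolim}_{\deg D \leq n} S^{V(D)}
\]
over the topological poset of divisors of degree at most $n$. Addition of functions gives a strict action of the little discs on $A_0 \subseteq A_1 \subseteq \cdots$, and moving all poles to the origin shows that $A_n \simeq S^{n\CC}$. This produces an $\EE_2$-monoidal functor on $\NN_{\leq}$.

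To extend it to $\ZZ_{\leq}$ we pass to nerves. In simplicial degree $p$, the inclusion of posets becomes the map of monoids $\NN \times \NN^p \to \ZZ \times \NN^p$, which merely inverts one element. That element is sent to an invertible one, because $\sph^{\CC}$ is invertible.

\subsection{Conventions}

We write $\NN$ and $\ZZ$ for the discrete additive monoids, and $\NN_{\leq}$ and $\ZZ_{\leq}$ for the corresponding symmetric monoidal posets. The $\infty$-category $\Fil(\spectra) = \Fun(\ZZ_{\leq}^{\op}, \spectra)$ carries Day convolution, and $\spectra^{\rB S^1}$ carries the pointwise tensor product. Monoidal functors are strong unless they are called lax. Topological spaces are compactly generated weak Hausdorff, and $S^V$ denotes the one-point compactification of a vector space $V$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lax monoidal functors}

In this subsection, we recall how to produce lax $\EE_2$-monoidal functors. If $\ccat$ and $\ccat'$ are symmetric monoidal $\infty$-categories, such a functor $\ccat \to \ccat'$ is the same as a map of $\infty$-operads $\EE_2^{\otimes} \times_{\Fin} \ccat^{\otimes} \to \ccat'^{\otimes}$.

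\begin{recollection}[Day convolution]
\label{rec:day}
For any $\infty$-operad $\pcat^{\otimes}$, maps of $\infty$-operads $\pcat^{\otimes} \to \Fil(\spectra)^{\otimes}$ correspond to maps $\pcat^{\otimes} \times_{\Fin} (\ZZ_{\leq}^{\op})^{\otimes} \to \spectra^{\otimes}$ \cite[\S 2.2.6]{HA}. Taking $\pcat^{\otimes} = \EE_2^{\otimes} \times_{\Fin} \ccat^{\otimes}$, we see that a lax $\EE_2$-monoidal functor $\ccat \times \ZZ_{\leq}^{\op} \to \spectra$ determines a lax $\EE_2$-monoidal functor $\ccat \to \Fil(\spectra)$.
\end{recollection}

\begin{recollection}[Little discs]
\label{rec:discs}
Let $\disc \subseteq \CC$ be the open unit disc. We model $\EE_2$ by the little discs operad. Thus $\EE_2(k)$ is the space of tuples $e = (e_1, \ldots, e_k)$ of maps $e_i \colon \disc \to \disc$ with disjoint images, each of the form $z \mapsto \lambda z + b$ with $\lambda > 0$.

Let $\ocat$ be the topological coloured operad with set of colours $\NN$ in which the space of operations $(n_1, \ldots, n_k) \to n$ is $\EE_2(k)$ if $\sum n_i \leq n$, and is empty otherwise. Its operadic nerve is $\EE_2^{\otimes} \times_{\Fin} \NN_{\leq}^{\otimes}$. An $\ocat$-algebra in pointed $S^1$-spaces consists of pointed $S^1$-spaces $A_n$ and equivariant maps
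\[
\mu_e \colon A_{n_1} \wedge \cdots \wedge A_{n_k} \to A_n, \qquad e \in \EE_2(k), \quad \textstyle\sum n_i \leq n,
\]
which depend continuously on $e$ and are compatible with identities, permutations and composition.

Such an algebra determines a lax $\EE_2$-monoidal functor
\[
\NN_{\leq} \to \spectra^{\rB S^1}, \qquad n \mapsto \Sigma^{\infty} A_n.
\]
Indeed, the singular complexes of the $A_n$ form an algebra in pointed Kan complexes, on which the circle acts by automorphisms. The operadic nerve of pointed Kan complexes is the symmetric monoidal $\infty$-category $\spaces_{\ast}$ \cite[\S 4.1.7]{HA}. Taking nerves thus gives a $\rB S^1$-indexed family of lax $\EE_2$-monoidal functors $\NN_{\leq} \to \spaces_{\ast}$, and we compose with $\Sigma^{\infty}$. The resulting functor is $\EE_2$-monoidal if, whenever $n = \sum n_i$, each $\mu_e$ induces an equivalence of underlying spectra $\bigotimes_i \Sigma^{\infty} A_{n_i} \to \Sigma^{\infty} A_n$.
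\end{recollection}

\subsection{From natural numbers to integers}

In this subsection, we show that an $\EE_2$-monoidal functor on $\NN_{\leq}$ with invertible values extends to $\ZZ_{\leq}$. We do not know a reference for this, so we include the proof.

\begin{recollection}
\label{rec:monoids}
Let $\Mon$ be the $\infty$-category of $\EE_1$-monoids in spaces. We use the following facts.
\begin{enumerate}
\item Sending a monoid $M$ to the one-object $\infty$-category $\rB M$ embeds $\Mon$ fully faithfully into pointed $\infty$-categories \cite[\S 6.3]{GH}.
\item The nerve $\ccat \mapsto \Map([\bullet], \ccat)$ is a fully faithful, product-preserving functor $\Cat \to \Fun(\Delta^{\op}, \spaces)$ \cite{JT}.
\item In a cartesian monoidal $\infty$-category, the bar construction $M \mapsto M^{\times \bullet}$ embeds $\EE_1$-algebras fully faithfully into simplicial objects \cite[\S 4.1.2]{HA}.
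\item $\EE_2$-algebras are $\EE_1$-algebras in $\EE_1$-algebras \cite[Theorem 5.1.2.2]{HA}.
\end{enumerate}
By (2), $\Alg_{\EE_1}(\Cat)$ embeds into $\Fun(\Delta^{\op}, \Mon)$. Together with (3) and (4), this gives a fully faithful functor
\[
\Phi \colon \Alg_{\EE_2}(\Cat) \to \Fun(\Delta^{\op} \times \Delta^{\op}, \Mon), \qquad \Phi(\ccat)_{p,r} = \Map([p], \ccat)^{\times r},
\]
where the monoid structure on the right is the componentwise tensor product.
\end{recollection}

\begin{lemma}
\label{lem:monoid}
Let $P$ be a discrete monoid, and let $f \colon \NN^r \times P \to M$ be a map in $\Mon$ which sends $\NN^r$ to invertible elements. Then the map from $M$ to the pushout $M \amalg_{\NN^r \times P} (\ZZ^r \times P)$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $\rB\NN^r \to \rB\ZZ^r$ is a weak homotopy equivalence whose target is a groupoid, so it is the localization at all morphisms. Let $M'$ be a monoid. Applying the universal property of this localization to functors with values in $\Fun(\rB P, \rB M')$, and then fixing base points, we see that
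\[
\Map_{\Mon}(\ZZ^r \times P, M') \to \Map_{\Mon}(\NN^r \times P, M')
\]
is the inclusion of the components of those maps which send $\NN^r$ to invertible elements. For every $g \colon M \to M'$, the composite $gf$ has this property. Hence $M$ and the pushout corepresent the same functor.
\end{proof}

\begin{proposition}
\label{prop:extend}
Let $F \colon \NN_{\leq} \to \ccat$ be an $\EE_2$-monoidal functor such that $F(1)$ is invertible. Then $F$ extends to an $\EE_2$-monoidal functor $\ZZ_{\leq} \to \ccat$.
\end{proposition}

\begin{proof}
After enlarging the universe, we may assume that $\ccat$ is small. Record a chain $n_0 \leq \cdots \leq n_p$ by its first entry and its successive differences. This identifies $\Phi(\NN_{\leq})_{p,r} \to \Phi(\ZZ_{\leq})_{p,r}$ with the inclusion
\[
\NN^r \times \NN^{pr} \to \ZZ^r \times \NN^{pr},
\]
in which the factor $\NN^r$ consists of the tuples of constant chains. The map $\Phi(F)_{p,r}$ sends these to tuples of constant diagrams on the invertible objects $F(n) \simeq F(1)^{\otimes n}$, and so to invertible elements.

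Pushouts of diagrams are computed pointwise, so Lemma~\ref{lem:monoid} shows that
\[
\Phi(\ccat) \to \Phi(\ccat) \amalg_{\Phi(\NN_{\leq})} \Phi(\ZZ_{\leq})
\]
is an equivalence. Its inverse, restricted to $\Phi(\ZZ_{\leq})$, is a map $\Phi(\ZZ_{\leq}) \to \Phi(\ccat)$ extending $\Phi(F)$. Since $\Phi$ is fully faithful, this is the required extension.
\end{proof}

\section{Monoidality of the Tate filtration}

In this section, we prove the two theorems of the introduction. We begin by reducing the first to the second.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:spheres}]
Negation is a symmetric monoidal isomorphism $\ZZ_{\leq}^{\op} \cong \ZZ_{\leq}$, so $q \mapsto \sph^{-q\CC}$ is an $\EE_2$-monoidal functor on $\ZZ_{\leq}^{\op}$. The tensor product functor of $\spectra^{\rB S^1}$ is symmetric monoidal. The functor $(-)^{hS^1}$ is lax symmetric monoidal, since it is right adjoint to a symmetric monoidal functor \cite[Corollary 7.3.2.7]{HA}. The composite
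\[
\spectra^{\rB S^1} \times \ZZ_{\leq}^{\op} \to \spectra, \qquad (X, q) \mapsto (X \otimes \sph^{-q\CC})^{hS^1}
\]
is therefore lax $\EE_2$-monoidal, and Recollection~\ref{rec:day} applies.
\end{proof}

It remains to prove Theorem~\ref{thm:spheres}, for which we construct an $\ocat$-algebra out of rational functions.

\begin{notation}
\label{not:divisors}
A \emph{divisor} is a finite sum $D = \sum m_x [x]$ of points $x \in \disc$ with multiplicities $m_x \geq 0$. We put $f_D \colonequals \prod (z-x)^{m_x}$, and we topologize the set $\Div^m$ of divisors of degree $m$ by the coefficients of $f_D$. Scaling the points towards the origin contracts $\Div^m$ onto the point $m[0]$. Let
\[
V(D) \colonequals \{\, g/f_D \mid g \in \CC[z],\ \deg g < \deg D \,\} \subseteq \CC(z).
\]
The circle acts on $V(D)$ by scalar multiplication; it does not act on the variable $z$. The coefficients of the numerator $g$ identify $V(D)$ with the representation $\CC^{\deg D}$, and we use them to regard the $V(D)$ as a trivial vector bundle over $\Div^m$. There are three kinds of equivariant linear maps between these spaces.
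\begin{enumerate}
\item If $D \leq D'$, there is an inclusion $V(D) \subseteq V(D')$.
\item For a little disc $e(z) = \lambda z + b$, let $e_{\ast}D \colonequals \sum m_x [e(x)]$. Then $e_{\ast}\phi \colonequals \phi \circ e^{-1}$ defines an isomorphism $V(D) \cong V(e_{\ast}D)$.
\item If $D^1, \ldots, D^k$ have disjoint supports, then addition is an isomorphism $\bigoplus_i V(D^i) \cong V(\sum_i D^i)$. This is the partial fraction expansion.
\end{enumerate}
On numerators, these maps are respectively
\[
g \mapsto g f_{D'-D}, \qquad g \mapsto \lambda^{\deg D}\, g \circ e^{-1}, \qquad (g_i) \mapsto \sum_i g_i \prod_{j \neq i} f_{D^j},
\]
so they vary continuously with the divisors and with $e$. All three are injective. Recall that a continuous map of vector bundles which is injective on fibres induces a continuous map of Thom spaces.
\end{notation}

\begin{construction}
\label{con:spaces}
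For $n, p \geq 0$, let $C_{n,p}$ be the space of chains of divisors $D_0 \leq \cdots \leq D_p$ with $\deg D_p \leq n$. We topologize it by the first term and the successive differences, so that
\begin{equation}
\label{eq:chains}
C_{n,p} = \coprod_{0 \leq m_0 \leq \cdots \leq m_p \leq n} \Div^{m_0} \times \Div^{m_1 - m_0} \times \cdots \times \Div^{m_p - m_{p-1}}.
\end{equation}
Let $A_{n,p}$ be the Thom space of the bundle over $C_{n,p}$ with fibre $V(D_0)$. A point of $A_{n,p}$ other than the base point is thus a tuple
\[
(\phi;\, D_0 \leq \cdots \leq D_p), \qquad \phi \in V(D_0).
\]
Deleting or repeating a divisor, while keeping the function $\phi$, makes $A_{n,\bullet}$ into a simplicial pointed $S^1$-space; the zeroth face uses the inclusion $V(D_0) \subseteq V(D_1)$. We define
\[
A_n \colonequals |A_{n,\bullet}|.
\]
Note that $A_0 = S^0$. For a divisor $D$ of degree $n$, we write $\iota_D \colon S^{V(D)} \to A_{n,0} \to A_n$ for the equivariant map given by $\phi \mapsto (\phi; D)$.
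\end{construction}

\begin{lemma}
\label{lem:sphere}
For every divisor $D$ of degree $n$, the map $\iota_D \colon S^{V(D)} \to A_n$ is a weak equivalence of underlying spaces.
\end{lemma}

\begin{proof}
Since $\Div^n$ is path-connected and the bundle over it is trivial, we may assume that $D = n[0]$. Let $A'_{n,\bullet} \subseteq A_{n,\bullet}$ be the simplicial subspace on which every $D_j$ is a multiple of $[0]$. Each summand of \eqref{eq:chains} is contractible and contains exactly one such chain, so the inclusion
\[
A'_{n,p} = \bigvee_{0 \leq m_0 \leq \cdots \leq m_p \leq n} S^{V(m_0[0])} \hookrightarrow A_{n,p}
\]
is a homotopy equivalence. In both simplicial spaces the degeneracies are inclusions of wedge summands of well-pointed spaces, hence closed cofibrations. It follows that $|A'_{n,\bullet}| \to A_n$ is a homotopy equivalence \cite[Proposition A.1]{SegCat}.

Now $|A'_{n,\bullet}|$ is the Bousfield--Kan formula for the homotopy colimit of
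\[
S^{V(0)} \to S^{V([0])} \to \cdots \to S^{V(n[0])}.
\]
The indexing poset has a final object, so the inclusion of the last term, which is $\iota_{n[0]}$, is an equivalence.
\end{proof}

\begin{construction}
\label{con:product}
Given $e \in \EE_2(k)$ and $n_1 + \cdots + n_k \leq n$, define a pointed map $A_{n_1,p} \wedge \cdots \wedge A_{n_k,p} \to A_{n,p}$ by
\begin{equation}
\label{eq:product}
\bigwedge_{i=1}^{k} (\phi^i;\, D^i_0 \leq \cdots \leq D^i_p) \longmapsto
\Big( \sum_i e_{i\ast}\phi^i;\ \sum_i e_{i\ast}D^i_0 \leq \cdots \leq \sum_i e_{i\ast}D^i_p \Big).
\end{equation}
For $k = 0$, this is the map out of $S^0$ which picks out $(0;\, 0 \leq \cdots \leq 0)$. The discs $e_i(\disc)$ are disjoint, so by (2) and (3) of Notation~\ref{not:divisors}, the formula is a fibrewise linear isomorphism covering a continuous map
\[
\EE_2(k) \times C_{n_1,p} \times \cdots \times C_{n_k,p} \to C_{n,p}.
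\]
It is therefore continuous on Thom spaces, jointly in $e$ and the other variables. It is equivariant, and it commutes with deleting and repeating divisors. Since geometric realization commutes with smash products, we obtain maps
\[
\mu_e \colon A_{n_1} \wedge \cdots \wedge A_{n_k} \to A_n.
\]
On both functions and divisors, pushforward is additive and satisfies $(e \circ e')_{\ast} = e_{\ast} e'_{\ast}$ and $\mathrm{id}_{\ast} = \mathrm{id}$, and addition is associative and commutative. Hence the maps $\mu_e$ are strictly compatible with composition, identities and permutations. That is, they make the spaces $A_n$ into an $\ocat$-algebra.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Recollection~\ref{rec:discs} and Construction~\ref{con:product}, we have a lax $\EE_2$-monoidal functor
\[
F \colon \NN_{\leq} \to \spectra^{\rB S^1}, \qquad F(n) = \Sigma^{\infty} A_n.
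\]
We claim that it is $\EE_2$-monoidal. Let $e \in \EE_2(k)$ with $k \geq 0$, and let $n = \sum n_i$. Choose divisors $D^i$ of degree $n_i$, and put $D = \sum e_{i\ast}D^i$. By \eqref{eq:product}, the square
\[
\begin{array}{ccc}
S^{V(D^1)} \wedge \cdots \wedge S^{V(D^k)} & \xrightarrow{\ \cong\ } & S^{V(D)} \\[3pt]
\big\downarrow & & \big\downarrow \\[3pt]
A_{n_1} \wedge \cdots \wedge A_{n_k} & \xrightarrow{\ \mu_e\ } & A_n
\end{array}
\]
commutes, where the top map is the partial fraction isomorphism and the vertical maps are $\bigwedge_i \iota_{D^i}$ and $\iota_D$. Each $\iota_{D^i}$ and $\iota_D$ is a weak equivalence by Lemma~\ref{lem:sphere}, so $\bigotimes_i F(n_i) \to F(n)$ is an equivalence, as claimed.

Next, $V([0]) = \CC \cdot z^{-1}$, so $\iota_{[0]}$ identifies $F(1)$ with $\sph^{\CC}$. The $1$-simplex $(0;\, 0 \leq [0])$ is a path of fixed points in $A_1$ from the non-base point of $A_0 = S^0$ to $\iota_{[0]}(0)$. It identifies $F(0) \to F(1)$ with $\alpha \colon \sph \to \sph^{\CC}$. In particular, $F(1)$ is invertible, and by Proposition~\ref{prop:extend} we can extend $F$ to an $\EE_2$-monoidal functor $L \colon \ZZ_{\leq} \to \spectra^{\rB S^1}$.

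Finally, we identify the diagram underlying $L$. The arrow $n \to n+1$ is the sum of the identity of $n$ and the arrow $0 \to 1$. Monoidality therefore identifies $L(n) \to L(n+1)$ with
\[
L(n) \otimes \alpha \colon L(n) \to L(n) \otimes \sph^{\CC}.
\]
Starting from $L(0) \simeq \sph$ and inducting in both directions, using that $\sph^{\CC}$ is invertible, we obtain equivalences $L(n) \simeq \sph^{n\CC}$ for all $n \in \ZZ$ which are compatible with consecutive transition maps. The $\infty$-category $\ZZ_{\leq}$ is freely generated by the arrows $n \to n+1$, so these assemble into an equivalence of diagrams.
\end{proof}

\begin{remark}
The circle entered only through its linear action on the values of our rational functions. Let $W$ be a finite-dimensional complex representation of a compact Lie group $G$. Replacing $V(D)$ by $V(D) \otimes_{\CC} W$ throughout, the same proof makes $n \mapsto \sph^{nW}$ into an $\EE_2$-monoidal functor $\ZZ_{\leq} \to \spectra^{\rB G}$, with transition maps induced by $0 \hookrightarrow W$.
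\end{remark}

\end{document}
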